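\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\rk}{\operatorname{rank}}
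\newcommand{\res}{\operatorname{res}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Haupt's problem for several meromorphic differentials]
{Haupt's problem for several meromorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of realizing $k$ period characters of a punctured
surface of genus $g$ by $k$ meromorphic differentials that live on the same
Riemann surface and have poles of prescribed orders. For nested polar
divisors and $k\leq g$, we prove that all $k$-tuples of characters can be
realized if and only if two explicit families of inequalities hold. In that
case the curves realizing a given tuple are dense in the moduli space. For
$k=2$ we obtain the answer for arbitrary polar divisors. As an application,
we find that the least order of a single pole that suffices for any
$k\leq g$ cohomology classes of a closed surface is
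$1+\max\{k,\ g-\lfloor (3g-2)/k\rfloor\}$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Integrating an Abelian differential along closed loops gives a homomorphism
from the first homology group of the underlying surface to $\CC$, called
the {\em period character}. In 1920 O. Haupt \cite{Ha} determined which
characters of a closed surface of genus $g\geq 2$ come from a non-zero
holomorphic differential, the complex structure being one of the unknowns.
There are two obstructions. The area computed from the character must be
positive, and if the periods form a lattice, then the area must exceed the
covolume of that lattice. M. Kapovich \cite{Ka} found another proof, based
on Ratner's theorem. The meromorphic case was solved by Chenakkod, Faraco,
and Gupta \cite{CFG} and refined by Chen and Faraco \cite{CF}. In
particular, one double pole is enough to realize every non-zero character.

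In many situations one needs several differentials with prescribed periods
on the {\em same} curve. For example, the spectral curve of a finite-gap
solution of the KP equation with $k$ independent periods carries $k$
differentials of the second kind whose periods are integers (see
\cite{Kr}). The realization problem for pairs and triples of holomorphic
differentials was considered by R. D\'eev \cite{De}, while for $g$
holomorphic differentials it is the Schottky problem. Recently P. Kumar
\cite{Ku}, motivated by the Weierstrass representation of minimal surfaces,
posed the problem of realizing two characters by meromorphic differentials
on one punctured Riemann surface, and studied it for a restricted class of
pairs. Let us note that if the orders of the poles are left free, then the
Riemann--Roch theorem provides a solution on every curve. The substance of
the meromorphic problem is therefore the following question:
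\begin{quote}
\emph{For which orders of the poles can every $k$-tuple of characters be
realized on a single Riemann surface?}
\end{quote}
For $k=1$ the answer is contained in \cite{CFG}. The method there is to glue
flat polygons, which works because a single differential determines the
complex structure. It gives no control over a second differential. For
$k\geq 2$ the results known to us are either local, such as the period
coordinates of Krichever and Phong \cite{KP}, or concern special characters,
as in \cite{Kr,Ku}.

We answer this question for $k=2$ and arbitrary polar divisors, and for all
$k\leq g$ when the polar divisors are nested, e.g., equal. Only two things
can go wrong. The poles might be so few that a linear combination of the
differentials has to be holomorphic, or the number of equations might exceed
the number of moduli. Otherwise there is no exceptional tuple at all, not
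even when the number of equations is equal to the number of moduli.

The idea of combining the local structure of the period map with the
dynamics of $\Sp_{2g}(\ZZ)$ is due to Kapovich \cite{Ka}. Our problem is
invariant under triangular substitutions, so the dynamics takes place on a
compact flag variety. There Ratner's theorem can be replaced by an
elementary case of the contraction phenomenon studied in \cite{Be}: suitable
products of transvections move any flag close to a given real isotropic one.
Hence it is enough to find {\em one} realization with real isotropic periods
at which the period map is a submersion. This is a maximal rank statement
similar to the Gieseker--Petri theorem. We prove it with the differential
approach to Ax--Schanuel theorems of Bl\'azquez-Sanz, Casale, Freitag, and
Nagloo \cite{BCFN}. The use of functional transcendence for computing a
generic rank comes from the work on the Betti map \cite{ACZ,Ga}, and the use
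of differentials with real periods comes from \cite{Kr,GK}.

\subsection{Organization of the paper}
The results are formulated in Section \ref{sec:results}. In Section
\ref{sec:per} we introduce the period map and express its differential in
terms of a linear map $\mu$. The surjectivity of $\mu$ at a generic point
with isotropic periods is proved in Section \ref{sec:generic}. In Section
\ref{sec:real} we use real curves to show that such a point can be chosen to
have real, and then integral, periods. In Section \ref{sec:mcg} we let the
mapping class group act and complete the proofs.

\subsection{Future directions}
If the inequalities of Theorem \ref{t1} fail, then some tuples can not be
realized, and we do not determine which ones can. When the first inequality
fails this question contains the holomorphic problem, so arithmetic
obstructions will appear. When the second one fails, the realizable tuples
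without residues form a set of measure zero, and it would be interesting to
know which integral tuples belong to it. For $k\geq 3$ and divisors that are
not nested we have only the sufficient condition of Theorem \ref{t2}.
Finally, we do not prescribe the zeros of the differentials, as is done for
$k=1$ in \cite{CFG,CF}.

\section{Statement of the main results}\label{sec:results}

\subsection{Characters and pole types}
Let us fix a closed oriented surface $S$ of genus $g\geq 2$ and a set
$P=\{p_1,\dots,p_n\}\subset S$ of $n\geq 1$ punctures. Put
\[
H:=H^1(S;\CC)\ \subset\ \hH:=H^1(S\setminus P;\CC).
\]
The elements of $\hH$ will be called {\em characters}. The subspace $H$
consists of the characters that vanish on the small loops around the
punctures. It is equipped with the symplectic intersection pairing
$\langle\ ,\ \rangle$ and with the real and integral structures $H_\RR$ and
$H_\ZZ$. A tuple of elements of $H$ is {\em isotropic} if its members are
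pairwise orthogonal.

A {\em pole type} is a tuple $\bE=(E_1,\dots,E_k)$ of effective divisors
\[
E_i=\sum_{\alpha=1}^n m_{i\alpha}\,p_\alpha,\qquad m_{i\alpha}\in\ZZ_{\geq 0}.
\]
\begin{definition}
A {\em realization of type $\bE$} of a tuple
$\chi=(\chi_1,\dots,\chi_k)\in\hH^k$ consists of a complex structure on $S$,
compatible with the orientation, and of meromorphic 1-forms
$\omega_1,\dots,\omega_k$, such that $\omega_i$ is holomorphic outside of
$P$, has a pole of order at most $m_{i\alpha}+1$ at $p_\alpha$, and has
cohomology class $[\omega_i]=\chi_i$. The realization is {\em strict} if the
order of the pole is exactly $m_{i\alpha}+1$ whenever $m_{i\alpha}>0$.
\end{definition}
Note that if $m_{i\alpha}=0$, then the character $\chi_i$ itself decides
whether $\omega_i$ has a simple pole at $p_\alpha$ or no pole at all.

\subsection{The realization theorem}
Put
\[
w_i:=\max(g-\deg E_i,\,0),\qquad s_i:=\#\supp E_i .
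\]
The pole type $\bE$ is called {\em nested} if $E_1\leq\cdots\leq E_k$. It is
called {\em admissible} if it is nested, $k\leq g$, and for every
$j=1,\dots,k$ we have
\begin{enumerate}
\item[(A1)] $\deg E_j\geq j$,
\item[(A2)] $w_1+\cdots+w_j\leq 3g-3+s_j$.
\end{enumerate}

\begin{theorem}\label{t1}
Let $\bE$ be a nested pole type with $k\leq g$. The following statements
are equivalent.
\begin{enumerate}
\item[(i)] Every $k$-tuple of characters has a realization of type $\bE$.
\item[(ii)] Every linearly independent $k$-tuple of characters has a strict
realization of type $\bE$.
\item[(iii)] The pole type $\bE$ is admissible.
\end{enumerate}
\end{theorem}

The existence part holds in a stronger form, in which $\bE$ need not be
nested.

\begin{theorem}\label{t2}
Let $\bE$ be a pole type such that $E_i\geq E'_i$ $(1\leq i\leq k)$ for some
admissible pole type $\bE'$, and let $\chi\in\hH^k$ be linearly independent.
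Then the pointed curves underlying the strict realizations of $\chi$ of type
$\bE$ are dense in the moduli space $\M_{g,n}$ for the classical topology.
\end{theorem}

\begin{remark}
The realizations that we construct are smooth points of the space of all
realizations of $\chi$, at which that space has the expected dimension
$3g-3+n+\sum_i(\deg E_i-g)$.
\end{remark}

\subsection{Two differentials, three differentials, and one pole}
For pairs no assumption on the divisors is needed.

\begin{theorem}\label{t3}
Let $\bE=(E_1,E_2)$ be an arbitrary pole type. Every linearly independent
pair of characters has a strict realization of type $\bE$, except in the
following cases, in which some such pairs have no realization: $E_1=0$, or
$E_2=0$, or $E_1=E_2=p_\alpha$ for some $\alpha$.
\end{theorem}

If $k=3\leq g$, then (A1) gives $w_1+w_2+w_3\leq 3g-6$, so (A2) holds
automatically. Theorem \ref{t2} yields the following corollary.

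\begin{corollary}\label{c1}
If $g\geq 3$, then any three linearly independent characters can be realized
on one Riemann surface by differentials whose poles at $p_1$ have orders
$2$, $3$, and $4$, and whose other poles are simple. Each of these orders,
at every puncture, can be raised at will.
\end{corollary}

Finally, let us apply Theorem \ref{t1} with $n=1$ and $E_i=(d-1)p_1$. The
conditions become $d-1\geq k$ and $k(g-d+1)\leq 3g-2$.

\begin{corollary}\label{c2}
For $1\leq k\leq g$, let $d(g,k)$ be the least integer $d$ such that any $k$
classes in $H^1(S;\CC)$ can be represented on one Riemann surface by
differentials that have poles only at one common point, of order at most
$d$. Then
\[
d(g,k)=1+\max\Big\{k,\ g-\Big\lfloor\frac{3g-2}{k}\Big\rfloor\Big\}.
\]
\end{corollary}
Thus $d(g,k)=k+1$ for $k\leq 3$, while for fixed $k\geq 4$ it grows like
$(1-3/k)g$. If we had to work on one general curve, then already for $k=1$
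we would need a pole of order $g+1$.

\section{The period map}\label{sec:per}

In this section the pole type is arbitrary. We denote by $\T$ the
Teichm\"uller space of $(S,P)$, which is a connected complex manifold of
dimension $3g-3+n$. A point $y\in\T$ determines a pointed Riemann surface
$C_y$ with canonical bundle $K$ and an identification
$H^1(C_y\setminus P;\CC)=\hH$. The holomorphic differentials on $C_y$ form a
Lagrangian subspace $H^{1,0}_y\subset H$.

\subsection{Differentials of the second kind}
We will write $P$ also for the divisor $p_1+\cdots+p_n$. For an effective
divisor $E$ supported on $P$ put
\[
\Omega_y(E):=H^0(C_y,K(E+P)),\qquad
W_y(E):=H^0(C_y,K(-E))\subset H^{1,0}_y,
\]
and let $\Omega^0_y(E)\subset\Omega_y(E)$ be the subspace of differentials
without residues. The residues and the principal parts give exact sequences
\begin{gather}
0\to\Omega_y^0(E)\to\Omega_y(E)\to\hH/H\to 0,\label{seq1}\\
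0\to H^{1,0}_y\to\Omega^0_y(E)\to\CC^{\deg E}\to 0.\label{seq2}
\end{gather}
Recall Riemann's bilinear relations (see \cite{FK}). If $\omega$ and $\eta$
are meromorphic differentials without residues, then
\begin{equation}\label{bilinear}
\langle[\omega],[\eta]\rangle=2\pi\sqrt{-1}\,\sum_{q\in C_y}\res_q (f\eta),
\end{equation}
where $f$ is a local primitive of $\omega$. Moreover,
$\sqrt{-1}\,\langle\eta,\bar\eta\rangle>0$ for $0\neq\eta\in H^{1,0}_y$.

\begin{lemma}\label{le:classes}
a) The image of $\Omega_y^0(E)$ in $H$ is $W_y(E)^\perp$.

b) The complexification of a real isotropic subspace of $H$ intersects
$H^{1,0}_y$ trivially.

c) Let $\Lambda$ be either $H_\RR$ or a complex subspace of $H$
complementary to $H^{1,0}_y$. Then every principal part in $\CC^{\deg E}$
belongs to a unique $\omega\in\Omega^0_y(E)$ with $[\omega]\in\Lambda$.
\end{lemma}
\proof
a) The image is contained in $W_y(E)^\perp$ by \eqref{bilinear}. The kernel
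consists of the differentials of the functions in $H^0(\mathcal{O}(E))$, so
by Riemann--Roch its dimension is $\deg E-g+\dim W_y(E)$. Since
$\dim\Omega^0_y(E)=g+\deg E$, the image has dimension $2g-\dim W_y(E)$.

b) On such a subspace we have $\langle\eta,\bar\eta\rangle=0$.

c) In both cases $H=\Lambda\oplus H^{1,0}_y$ over $\RR$, so the statement
follows from \eqref{seq2}.
\qed

\subsection{Regular points}
Let $\X(\bE)\to\T$ be the holomorphic vector bundle with fiber
$\bigoplus_i\Omega_y(E_i)$. The {\em period map} is the holomorphic map
\[
\Per:\X(\bE)\to\hH^k,\qquad
(y,\omega_1,\dots,\omega_k)\mapsto([\omega_1],\dots,[\omega_k]).
\]
The realizations of $\chi$, up to isotopy, are the points of
$\Per^{-1}(\chi)$. A point of $\X(\bE)$ will be called {\em good} if it is a
strict realization and $\Per$ is a submersion at it. The good points form an
open set. It is invariant under the pure mapping class group of $(S,P)$ and
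under rescaling of the forms $\omega_i$.

Suppose that $\dim W_y(E_i)=w_i$ for all $i$. This is the least possible
value, so near $y$ the spaces $W_i:=W(E_i)$ form holomorphic subbundles of
the trivial bundle with fiber $H$. Given classes $\chi_i\in W_{i,y}^\perp$,
let us define
\[
\mu:T_y\T\to\bigoplus_{i=1}^k W_{i,y}^\vee,\qquad
\mu(\xi)_i(\eta):=\langle\chi_i,\partial_\xi\widetilde\eta\rangle,
\]
where $\widetilde\eta$ is a local section of $W_i$ that extends
$\eta\in W_{i,y}$. The value does not depend on the extension, because
$\chi_i\perp W_{i,y}$. We will say that $(y,\chi)$ is {\em regular} if $\mu$
is surjective. A point $(y,\omega)$ with $\omega_i\in\Omega^0_y(E_i)$ is
regular if $(y,[\omega])$ is.

\begin{lemma}\label{le:subm}
The period map is a submersion at every regular point.
\end{lemma}
\proof
Near $y$ consider the vector bundle $\mathcal{N}=\bigoplus_i W_i^\perp$. Its
tangent space at $(y,\chi)$ consists of the pairs
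$(\xi,\dot\chi)\in T_y\T\oplus H^k$ such that
\[
\langle\dot\chi_i,\eta\rangle+\mu(\xi)_i(\eta)=0\qquad
\text{for all } i \text{ and all } \eta\in W_{i,y}.
\]
If $\mu$ is surjective, then $\dot\chi$ can be arbitrary. By Lemma
\ref{le:classes}, a), the subbundle $\bigoplus_i\Omega^0(E_i)$ of $\X(\bE)$
maps onto $\mathcal{N}$. Therefore the image of $d\Per$ contains $H^k$. It
maps onto $(\hH/H)^k$ by \eqref{seq1}.
\qed

\subsection{Variational formulas}
The map $\mu$ can be computed by the classical formulas of Schiffer and
Rauch (see \cite{Ra}). Let us derive the two cases that we need. Choose a
local coordinate $z$ centered at $p_\alpha$, and let
$\partial_\alpha\in T_y\T$ be the vector that keeps the curve fixed and moves
$p_\alpha$ with velocity $\partial/\partial z$. The vectors
$\partial_1,\dots,\partial_n$ form a basis of the kernel $T^{\rm vert}$ of
the differential of the map that forgets the punctures.

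\begin{lemma}\label{le:var}
Suppose that $\dim W_y(E_i)=w_i$, $\omega_i\in\Omega^0_y(E_i)$, and
$\chi_i=[\omega_i]$ for all $i$.

a) Put $m=m_{i\alpha}$. If $m=0$, then $\mu(\partial_\alpha)_i=0$. If $m>0$,
and
\[
\omega_i=(c_{i\alpha}z^{-m-1}+\cdots)dz,\qquad
\eta=(hz^m+\cdots)dz\in W_{i,y},
\]
then $\mu(\partial_\alpha)_i(\eta)=2\pi\sqrt{-1}\,c_{i\alpha}h$.

b) If the multiplication map
\begin{equation}\label{petri}
\bigoplus_{i=1}^k W_{i,y}\to H^0(C_y,K^2(P)),\qquad
(\eta_i)\mapsto\sum_i\omega_i\eta_i
\end{equation}
is injective, then $(y,\omega)$ is regular.
\end{lemma}
\proof
a) If $m=0$, then $W_i$ does not change when $p_\alpha$ moves. Otherwise,
let $\eta_t=(z-t)^mh_t(z)dz$ be a family in $W_i$ with $\eta_0=\eta$. Its
derivative $\dot\eta$ at $t=0$ is a holomorphic differential equal to
$(-mhz^{m-1}+\cdots)dz$ at $p_\alpha$. It vanishes to order at least
$m_{i\beta}$ at every other puncture $p_\beta$. The primitive of $\omega_i$
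at $p_\alpha$ is $-c_{i\alpha}z^{-m}/m+\cdots$, so the formula follows from
\eqref{bilinear}.

b) Let $z$ be a local coordinate centered at a point $q\notin P$. Consider
the Schiffer variation: remove a small disc around $q$ and glue in a disc
with coordinate $\zeta=z+t/z$. Let $\xi_q\in T_y\T$ be its tangent vector. A
family $\eta_t$ in $W_i$ has the form $h_t(\zeta)d\zeta$ on the new disc.Hence its derivative $\dot\eta$, computed outside of the disc, extends to a
meromorphic differential on $C_y$ that is equal to
$\dot h\,dz+d(h_0(z)/z)$ near $q$. It has no other poles and it vanishes on
$E_i$. Formula \eqref{bilinear} gives
\[
\mu(\xi_q)_i(\eta)=-2\pi\sqrt{-1}\ \frac{\omega_i\,\eta}{dz^2}(q).
\]
If $(\eta_i)$ annihilates the image of $\mu$, then $\sum_i\omega_i\eta_i$
vanishes at every such $q$, so all $\eta_i$ are zero.
\qed

\subsection{Raising the orders of the poles}
\begin{lemma}\label{le:raise}
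Suppose that $E'_i\leq E_i$ for all $i$, and let $x$ be a good point of
$\X(\bE')$. Then every neighborhood of $x$ in $\X(\bE)$ contains a good
point of $\X(\bE)$ with the same periods as $x$.
\end{lemma}
\proof
The period map of $\X(\bE)$ is a submersion at $x$, so near $x$ its fiber
$\Phi$ is a connected manifold, and
$T_x\X(\bE)=T_x\X(\bE')+T_x\Phi$. For $m_{i\alpha}>0$ let $c_{i\alpha}$ be
the coefficient of $z^{-m_{i\alpha}-1}dz$ in the expansion of $\omega_i$ at
$p_\alpha$. It is a holomorphic function near $x$. If
$m'_{i\alpha}=m_{i\alpha}$, then $c_{i\alpha}(x)\neq 0$. If
$m'_{i\alpha}<m_{i\alpha}$, then $c_{i\alpha}$ vanishes on $\X(\bE')$, while
$dc_{i\alpha}\neq 0$ by \eqref{seq2}, so $dc_{i\alpha}$ is non-zero on
$T_x\Phi$. Thus none of these functions vanishes identically on $\Phi$, and
a general point of $\Phi$ near $x$ is good.
\qed

\section{Generic regularity}\label{sec:generic}

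In this section and in the next one the pole type $\bE$ is admissible. We
put $w:=w_1+\cdots+w_k$, $G:=\Sp_{2g}(\CC)$, and $\fg:=\operatorname{Lie}G$.

\subsection{The bundle of symplectic frames}
Let $\T^\circ\subset\T$ be the set of all $y$ such that
\begin{equation}\label{general}
\dim W_y(E)=\max(g-\deg E,\,0)
\end{equation}
for every effective divisor $E$ supported on $P$. It is enough to impose the
finitely many conditions with $\deg E\leq g$. They hold on any curve if the
punctures are chosen one after another in general position, because a linear
system has only finitely many inflection points. Therefore $\T^\circ$ is the
preimage of a dense Zariski open subset of $\M_{g,n}$. In particular, it is
connected and dense in $\T$.

Let $Y$ be the quotient of $\T^\circ$ by the level 3 subgroup of the pure
mapping class group. It is a smooth connected quasi-projective variety that
carries a family of pointed curves. The first cohomology groups of these
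curves form an algebraic vector bundle $\mathcal{H}$. The Gauss--Manin
connection $\nabla$ and the subbundles $W_i\subset\mathcal{H}^{1,0}$ are
algebraic too. Let $\F\to Y$ be the principal $G$-bundle of symplectic
frames
\[
\phi=(e_1,\dots,e_g,f_1,\dots,f_g)
\]
of $\mathcal{H}$. The equation $\nabla\phi=\phi\,\theta$ for the
tautological frame defines an algebraic 1-form $\theta$ on $\F$ with values
in $\fg$, which satisfies $d\theta+\theta\wedge\theta=0$. Locally on $Y$,
the matrix of $\phi$ in a flat frame is a holomorphic map $\dev$ from $\F$
to $G$, and $\theta=\dev^{-1}d(\dev)$.

Let $V\subset\F$ be the locally closed subvariety of the frames such that
\[
\Lambda:=\operatorname{span}(e_1,\dots,e_g)\ \text{ is complementary to }
\ H^{1,0}_y\qquad\text{and}\qquad e_i\perp W_{i,y}\quad(1\leq i\leq k).
\]
For $\phi\in V$ we denote by $\mu_\phi$ the map $\mu$ associated with the
classes $e_1,\dots,e_k$. It depends algebraically on $\phi$. We say that
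$\phi$ is regular if $\mu_\phi$ is surjective.

\begin{lemma}\label{le:V}
a) The variety $V$ is smooth, irreducible, and of codimension $w$. Its fibers
over $Y$ are irreducible, and in each fiber every Lagrangian complement
$\Lambda$ of $H^{1,0}_y$ occurs.

b) The projection to $Y$ identifies the kernel of $\theta|_{T_\phi V}$ with
$\ker\mu_\phi$. Moreover, $\theta(T_\phi V)=\fg$ if and only if $\phi$ is
regular.
\end{lemma}
\proof
a) The pairs $(y,\Lambda)$ form an affine bundle over $Y$. The pairing
identifies $\Lambda$ with the dual of $H^{1,0}_y$, so the subspaces
$\Lambda\cap W_{i,y}^\perp$ form an increasing chain of dimensions
\begin{equation}\label{dim-i}
g-w_i=\min(g,\deg E_i)\geq i ,
\end{equation}
where we used (A1). Hence the bases of $\Lambda$ with
$e_i\in W_{i,y}^\perp$ for $i\leq k$ form a non-empty open subset of a
linear subspace of codimension $w$ in $\Lambda^g$. The completions of such a
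basis to a symplectic frame form an affine space.

b) The same description shows that the $w$ equations $e_i\perp W_i$ have
independent differentials. The frame is flat along a vector in $\ker\theta$,
so the derivative of these equations along the horizontal lift of
$\xi\in T_yY$ is $\mu_\phi(\xi)$. This proves the first statement. It
follows that
\[
\dim\theta(T_\phi V)=\dim Y+\dim G-w-\dim\ker\mu_\phi
=\dim G-(w-\rk\mu_\phi).\qed
\]

\subsection{Moving the punctures}
\begin{lemma}\label{le:vert}
On a non-empty Zariski open subset of $V$ we have
\[
\rk\big(\mu_\phi|_{T^{\rm vert}}\big)\geq w-(3g-3).
\]
\end{lemma}
\proof
Let us choose pairwise disjoint subsets $I_i\subset\supp E_i$ successively
for $i=1,\dots,k$, each as large as possible subject to $|I_i|\leq w_i$. If
$|I_i|=w_i$ for all $i$, then $\sum_i|I_i|=w$. Otherwise let $j$ be the last
index with $|I_j|<w_j$. Since the supports are nested, we have
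$I_1\cup\cdots\cup I_j=\supp E_j$, and (A2) gives
\[
\sum_i|I_i|=s_j+w_{j+1}+\cdots+w_k\geq w-(3g-3).
\]

Fix $y$ and $\Lambda$. By Lemma \ref{le:classes}, c), there are
$\omega_i\in\Omega^0_y(E_i)$ with classes in $\Lambda$ such that
$c_{i\alpha}=1$ for $p_\alpha\in I_i$ and $c_{i\alpha}=0$ for the other
points of $\supp E_i$. By Lemma \ref{le:var}, a), for $p_\alpha\in I_i$ the
vector $\mu(\partial_\alpha)$ lies in the summand $W_{i,y}^\vee$. It is a
non-zero multiple of the functional that extracts the coefficient of
$z^{m_{i\alpha}}dz$ at $p_\alpha$. For fixed $i$ the common kernel of these
functionals is $W_y(E_i+\sum_{p\in I_i}p)$, which has dimension $w_i-|I_i|$
by \eqref{general}. So they are linearly independent, and the rank of
$\mu|_{T^{\rm vert}}$ is at least $\sum_i|I_i|$.

The rank is lower semi-continuous on the vector space
$\bigoplus_i(\Lambda\cap W_{i,y}^\perp)$, and the tuples that extend to a
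frame in $V$ are Zariski dense in this space. Hence the bound holds at some
point of $V$, and therefore on a non-empty Zariski open subset.
\qed

\subsection{Zariski closures of horizontal submanifolds}
Recall that a polarized variation of $\ZZ$-Hodge structures on a smooth
connected algebraic variety has a {\em generic Mumford--Tate group}. It
contains the Mumford--Tate group of every fiber, and it coincides with that
group outside of a countable union of proper analytic subsets. We will use
the theorem of Deligne and Andr\'e (see \cite{An}, Theorem 1): {\em the
identity component of the Zariski closure of the monodromy group is a normal
subgroup of the derived group of the generic Mumford--Tate group.}

A curve is {\em Hodge generic} if the Mumford--Tate group of its first
cohomology is $\operatorname{GSp}_{2g}$. The monodromy group of $Y$ has
finite index in $\Sp_{2g}(\ZZ)$, so the theorem shows that the curves $C_y$
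are Hodge generic outside of a countable union of proper analytic subsets of
$Y$.

The next lemma is a special case of the Ax--Schanuel theorem of
\cite{BCFN}. We reproduce the argument, which is short for a simple group.

\begin{lemma}\label{le:AS}
Let $A\subset\F$ be a connected locally closed complex submanifold on which
$\theta$ vanishes. Suppose that the curves corresponding to the points of
$A$, taken without their punctures, are not all isomorphic, and that one of
them is Hodge generic. Let $Z$ be the Zariski closure of $A$. Then there is
a point $z\in A$ at which $Z$ is smooth and $\theta(T_zZ)=\fg$.
\end{lemma}
\proof
The variety $Z$ is irreducible, because $A$ is a connected manifold. Let
$Z^\circ$ be the Zariski open set of the smooth points at which
$\theta|_{TZ}$ has its maximal rank. The set $A^\circ:=A\cap Z^\circ$ is the
complement of a proper analytic subset of $A$. So it is connected, dense in
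$A$, and Zariski dense in $Z$. By the Baire theorem it contains a point
whose curve is Hodge generic.

The subspaces $\fh_z:=\theta(T_zZ)$ define a morphism from $Z^\circ$ to a
Grassmannian of $\fg$. By the constant rank theorem, the map $\dev$ is
locally a submersion of $Z^\circ$ onto a submanifold $B\subset G$, and
\[
\fh_z=\dev(z)^{-1}\,T_{\dev(z)}B .
\]
Since $\dev$ is locally constant on $A$, the subspace $\fh_z$ is constant on
$A^\circ$. By Zariski density it is equal to a fixed subspace $\fh$ on all
of $Z^\circ$. The equation $d\theta+\theta\wedge\theta=0$ implies that $\fh$
is a Lie subalgebra.

The pull-back of $\mathcal{H}$ to $Z^\circ$ is trivialized by the
tautological frame, and its connection matrix $\theta$ takes values in
$\fh$. Hence its monodromy group normalizes $\fh$, and it is trivial if
$\fh=0$. On the other hand, the generic Mumford--Tate group of this
pull-back is $\operatorname{GSp}_{2g}$. By the theorem of Deligne and
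Andr\'e, the monodromy group is either finite or Zariski dense in $G$.

If it were finite, then the period matrices would define a holomorphic map
from a finite \'etale cover of $Z^\circ$ to the Siegel upper half-space. The
latter is biholomorphic to a bounded domain, so this map would be constant.
By the Torelli theorem all curves over $A^\circ$, and hence over $A$, would
be isomorphic, contrary to our assumption. Therefore the monodromy group is
Zariski dense and $\fh$ is a non-zero ideal. Since $\fg$ is simple, we get
$\fh=\fg$, and any $z\in A^\circ$ has the required properties.
\qed

\subsection{Existence of regular frames}
\begin{proposition}\label{prop:reg}
The regular frames form a non-empty Zariski open subset of $V$.
\end{proposition}
\proof
We have to find one regular frame. Let $V^\circ\subset V$ be a non-empty
Zariski open subset on which $\mu_\phi$ has constant rank and the bound of
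Lemma \ref{le:vert} holds. Its image in $Y$ contains a non-empty Zariski
open set, so we can choose $\phi\in V^\circ$ whose curve is Hodge generic.

Suppose first that $\ker\mu_\phi\subset T^{\rm vert}$. Then
\[
\rk\mu_\phi=3g-3+n-\dim\ker\mu_\phi
=3g-3+\rk\big(\mu_\phi|_{T^{\rm vert}}\big)\geq w,
\]
so $\phi$ is regular.

Suppose now that $\ker\mu_\phi\not\subset T^{\rm vert}$. By Lemma
\ref{le:V}, b), the map $\dev$ has constant rank on $V^\circ$. Let $A$ be a
small connected neighborhood of $\phi$ in the fiber of $\dev|_{V^\circ}$. It
is a submanifold on which $\theta$ vanishes, and $T_\phi A$ projects onto
$\ker\mu_\phi$. Thus the map from $A$ to the Teichm\"uller space of the
closed surface is not constant, and Lemma \ref{le:AS} applies. Let $Z$ and
$z\in A$ be as in that lemma. Since $V$ is locally closed and contains $A$,
it contains a neighborhood of $z$ in $Z$. Therefore
$\theta(T_zV)\supset\theta(T_zZ)=\fg$, and $z$ is regular by Lemma
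\ref{le:V}, b).
\qed

\section{Realizations with real isotropic periods}\label{sec:real}

Let $\R\subset\X(\bE)$ be the set of all $(y,\omega)$ with $y\in\T^\circ$
such that the classes $[\omega_1],\dots,[\omega_k]$ lie in $H_\RR$, are
linearly independent, and form an isotropic tuple. We will prove that most
points of $\R$ are good.

\subsection{Real curves}
\begin{lemma}\label{le:real}
The set $\R$ contains a point that is regular and strict.
\end{lemma}
\proof
Choose a real curve of genus $g$ with $n$ real points and identify it with
$(S,P)$. Complex conjugation becomes an orientation reversing involution
$\sigma$ of $S$ that fixes every puncture. The operator $\sigma^*$ changes
the sign of the intersection pairing, so both of its eigenspaces in $H$ are
Lagrangian. They are defined over $\QQ$. Put
$\Lambda:=\ker(\sigma^*-1)\subset H$.

By Lemma \ref{le:classes}, b) and c), the points $(y,\omega)$ such that all
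$[\omega_i]$ lie in $\Lambda$ form a holomorphic vector bundle
$\X_\Lambda\to\T$, whose fiber is the space of principal parts. In
particular, $\X_\Lambda^\circ:=\X_\Lambda|_{\T^\circ}$ is a connected
complex manifold.

We claim that $\X^\circ_\Lambda$ contains a regular point with linearly
independent classes. By Proposition \ref{prop:reg} there is
$y\in\T^\circ$ over which $V$ has a regular frame. By Lemma \ref{le:V}, a),
the Lagrangians spanned by the regular frames over $y$ contain a non-empty
Zariski open subset of the Lagrangian Grassmannian. One of them is defined
over $\QQ$, because the rational Lagrangians are Zariski dense. The mapping
class group acts transitively on the rational Lagrangians and preserves
regularity. So after changing the marking we get a regular frame with
$\operatorname{span}(e_1,\dots,e_g)=\Lambda$. The classes $e_1,\dots,e_k$
are represented by forms $\omega_i\in\Omega^0(E_i)$ according to Lemma
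\ref{le:classes}, a). This proves the claim. Consequently, the points of
$\X^\circ_\Lambda$ that are not regular, or not strict, or have dependent
classes form a proper closed analytic subset $\Delta$.

If $J$ denotes the complex structure on $S$, then the formula
\[
\iota(J,\omega_1,\dots,\omega_k):=
(-\sigma^*J,\ \overline{\sigma^*\omega_1},\dots,\overline{\sigma^*\omega_k})
\]
defines an anti-holomorphic involution of $\X_\Lambda$ that preserves
$\X_\Lambda^\circ$. It acts on the classes $[\omega_i]\in\Lambda$ by complex
conjugation. It has a fixed point, namely our real curve with $\omega=0$.
The fixed locus of an anti-holomorphic involution is a totally real
submanifold of maximal dimension, so no open piece of it lies in a proper
analytic subset of a connected ambient manifold. Therefore the fixed locus
meets $\X_\Lambda^\circ$, and it meets $\X_\Lambda^\circ\setminus\Delta$. At
such a fixed point the classes are real. They are isotropic, because they
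lie in $\Lambda$.
\qed

\subsection{Density}
\begin{lemma}\label{le:conn}
The set $\R$ is a connected real analytic manifold, and its projection to
$\T^\circ$ is surjective.
\end{lemma}
\proof
Let $\R_i$ be the corresponding set for the first $i$ differentials, with
$\R_0=\T^\circ$. The space
\[
F_i:=H_\RR\cap W_{i,y}^\perp
=H_\RR\cap(W_{i,y}+\overline{W}_{i,y})^\perp
\]
is symplectic, because the intersection pairing is non-degenerate on
$W_{i,y}+\overline{W}_{i,y}$. Its dimension is $2(g-w_i)\geq 2i$ by
\eqref{dim-i}, and $F_{i-1}\subset F_i$. By Lemma \ref{le:classes}, the
forms in $\Omega^0_y(E_i)$ with real class form a real analytic vector
bundle over $\T^\circ$ that maps onto $F_i$.

A point of $\R_{i-1}$ determines an isotropic subspace $Q\subset F_i$ of
dimension $i-1$. The condition on the next differential is
$[\omega_i]\in(F_i\cap Q^\perp)\setminus Q$, and
$\dim(F_i\cap Q^\perp)\geq i+1$. Hence $\R_i$ is the complement of a
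subbundle of codimension at least 2 in a real analytic vector bundle over
$\R_{i-1}$. The lemma follows by induction.
\qed

\begin{proposition}\label{prop:seed}
Over every non-empty open set $O\subset\T$ there is a good point of
$\X(\bE)$ whose periods $v_1,\dots,v_k$ lie in $H_\ZZ$, are linearly
independent, and form an isotropic tuple.
\end{proposition}
\proof
The points of $\R$ that are not regular or not strict form a closed real
analytic subset. By Lemmas \ref{le:real} and \ref{le:conn} it is nowhere
dense. Since $\R$ maps onto the dense set $\T^\circ$, there is a regular and
strict point of $\R$ over $O$. It is good by Lemma \ref{le:subm}. The period
map is open near a good point. The rational isotropic $k$-frames are dense
among the real ones, because the latter form one orbit of $\Sp_{2g}(\RR)$
and $\Sp_{2g}(\QQ)$ is dense in that group. So there is a nearby good point
whose periods form a rational isotropic frame. Multiplying the differentials
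by a common denominator finishes the proof.
\qed

\section{The action of the mapping class group}\label{sec:mcg}

\subsection{Putting the characters in general position}
Let $\widehat{G}$ be the group of the linear automorphisms of $\hH$ that
preserve $H$ with its pairing and act trivially on $\hH/H$. It is an
extension of $G$ by $\operatorname{Hom}(\hH/H,H)$, so it is connected. The
subgroup $\Gamma$ that preserves the integral lattice is Zariski dense in
$\widehat{G}$.

Every element of $\Gamma$ is induced by a pure mapping class of $(S,P)$.
Indeed, the mapping class group maps onto $\Sp_{2g}(\ZZ)$ (see \cite{FM}).
Pushing $p_\alpha$ along a loop with Poincar\'e dual $h\in H_\ZZ$ acts by
$u\mapsto u\pm u(\ell_\alpha)h$, where $\ell_\alpha$ is the small loop
around $p_\alpha$, and these maps generate the kernel of
$\Gamma\to\Sp_{2g}(\ZZ)$. Thus a realization of $\gamma\chi$ with
$\gamma\in\Gamma$ gives a realization of $\chi$ on the same pointed curve.

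Let $v_1,\dots,v_k\in H_\ZZ$ be a linearly independent isotropic tuple. By
Poincar\'e duality there are cycles $a_l\in H_1(S\setminus P;\ZZ)$ such that
\begin{equation}\label{cycles}
u(a_l)=\langle u,v_l\rangle\qquad\text{for all } u\in H.
\end{equation}

\begin{lemma}\label{le:position}
Let $\chi_1,\dots,\chi_k\in\hH$ be linearly independent. For all $\gamma$ in
a non-empty Zariski open subset of $\widehat{G}$, every minor of the matrix
$\big((\gamma\chi_i)(a_l)\big)_{i,l=1}^k$ is non-zero.
\end{lemma}
\proof
It is enough to prove that every invertible matrix $M$ occurs. Choose a
complement $R$ of $H$ in $\hH$ on which all $a_l$ vanish, and write
$\chi_i=h_i+r_i$ with $h_i\in H$ and $r_i\in R$. An element
$T\in\operatorname{Hom}(R,H)\subset\widehat{G}$ replaces $h_i$ by
$h_i+Tr_i$. As $k\leq 2g$, for a suitable $T$ these vectors are linearly
independent. So we may assume that $h_1,\dots,h_k$ span a $k$-dimensional
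subspace $U\subset H$.

There is a Lagrangian $\Lambda$ with $\Lambda\cap U=0$. Indeed, in a
suitable symplectic basis $U$ is spanned by $e_j,f_j$ for $j\leq s$ and by
$e_j$ for $2s<j\leq k$, where $2s$ is the rank of the pairing on $U$. Here we
use that $k\leq g$. We can take for $\Lambda$ the span of the vectors
\[
e_j+e_{s+j},\quad f_j-f_{s+j}\quad(j\leq s),\qquad f_j\quad(2s<j\leq g).
\]
The pairing maps $\Lambda$ onto $U^\vee$, so there are $v'_l\in\Lambda$ with
$\langle h_i,v'_l\rangle=M_{il}$. They form a linearly independent isotropic
tuple. By Witt's theorem there is $\gamma\in\Sp(H)$ with $\gamma v'_l=v_l$.
If we extend $\gamma$ by the identity on $R$, then
$(\gamma\chi_i)(a_l)=\langle\gamma h_i,v_l\rangle=M_{il}$.
\qed

\subsection{Contraction to an isotropic flag}\label{sec:contr}
We have now everything needed for the first two theorems.

\medskip
\emph{Proof of Theorem \ref{t2}.}
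By Lemma \ref{le:raise} it is enough to prove the following statement. If
$\bE$ is admissible and $O\subset\T$ is a non-empty open set, then there is
a good point over $O$ with periods $\gamma\chi$ for some $\gamma\in\Gamma$.

Let $x^0=(y^0,\omega^0)$ be the good point provided by Proposition
\ref{prop:seed}, let $v=(v_1,\dots,v_k)$ be its periods, and choose cycles
$a_l$ as in \eqref{cycles}. Since $\Gamma$ is Zariski dense, Lemma
\ref{le:position} allows us to assume that every minor of the matrix
$M=(\chi_i(a_l))$ is non-zero. Then $M=LM'$, where $L$ is lower triangular
and $M'$ is upper triangular with unit diagonal. For $l\leq i$ the entry
$L_{il}$ is the minor of $M$ in the rows $1,\dots,l-1,i$ and the columns
$1,\dots,l$, divided by the leading principal minor of size $l-1$. Therefore
\begin{equation}\label{Lnonzero}
L_{il}\neq 0\qquad\text{for all } l\leq i.
\end{equation}
Let us define characters $\psi_l$ by $\chi_i=\sum_{l\leq i}L_{il}\psi_l$.
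They satisfy $\psi_l(a_j)=M'_{lj}$.

For a positive integer $N$ put
\[
\tau_N(u):=u+\sum_{j=1}^k N^{k+1-j}\,u(a_j)\,v_j,\qquad u\in\hH.
\]
Since $v_j(a_l)=0$ for all $j$ and $l$, this map is a product of commuting
integral transvections, and it belongs to $\Gamma$. We have
\[
\psi_l^{(N)}:=N^{-(k+1-l)}\,\tau_N\psi_l
=v_l+\sum_{j>l}N^{l-j}M'_{lj}\,v_j+N^{-(k+1-l)}\psi_l,
\]
which tends to $v_l$ as $N\to\infty$. The period map has a local holomorphic
section through $x^0$. So for large $N$ there are good points
$(y_N,\omega^{(N)})$ with periods $\psi^{(N)}$ that converge to $x^0$. In
particular, $y_N\in O$. On the curve $C_{y_N}$ let us define
\begin{equation}\label{final}
\omega_i:=\sum_{l\leq i}L_{il}\,N^{k+1-l}\,\omega_l^{(N)},\qquad 1\leq i\leq k.
\end{equation}
Then $[\omega_i]=\tau_N\chi_i$, and $\omega_i\in\Omega_{y_N}(E_i)$ because
the pole type is nested. The invertible triangular substitution
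\eqref{final} is an automorphism of $\X(\bE)$ that covers a linear
automorphism of $\hH^k$. Hence $\Per$ is a submersion at $(y_N,\omega)$.

It remains to check that the realization is strict. Suppose that
$m:=m_{i\alpha}>0$, and let $l_0\leq i$ be the least index with
$m_{l_0\alpha}=m$. The terms of \eqref{final} with $l<l_0$ have poles of
order at most $m$ at $p_\alpha$. So the coefficient of $z^{-m-1}dz$ in
$\omega_i$ is
\[
N^{k+1-l_0}\big(L_{il_0}\,c^0_{l_0\alpha}+o(1)\big),
\]
where $c^0_{l_0\alpha}\neq 0$ is the corresponding coefficient of
$\omega^0_{l_0}$. By \eqref{Lnonzero} it is non-zero for large $N$.
\qed

\medskip
\emph{Proof of Theorem \ref{t1}.}
The implication (iii) $\Rightarrow$ (ii) follows from Theorem \ref{t2}.

Let us prove that (ii) implies (i). Given any tuple $\chi$, we can choose a
linearly independent tuple $\chi'$ such that
$\chi_i\in\operatorname{span}(\chi'_1,\dots,\chi'_i)$ for all $i$. Since
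$\bE$ is nested, the corresponding linear combinations of the differentials
that realize $\chi'$ give a realization of $\chi$.

Let us prove that (i) implies (iii). Suppose that $\deg E_j<j$ for some $j$.
Take a linearly independent isotropic tuple $\chi_1,\dots,\chi_k\in H_\RR$.
In any realization the forms $\omega_1,\dots,\omega_j$ lie in
$\Omega^0_y(E_j)$. By \eqref{seq2} a non-trivial linear combination of them
is holomorphic. Its class is non-zero, which contradicts Lemma
\ref{le:classes}, b). So (A1) holds.

Suppose that (A2) fails for some $j$, and put $I=\{i\leq j\ |\ w_i>0\}$. If
$i\in I$, then a differential that realizes a class $\chi_i\in H$ lies in
$\Omega^0_y(E_i)$, so it has no poles outside of $\supp E_j$. The tuples
$(\omega_i)_{i\in I}$ of such differentials form a vector bundle over the
Teichm\"uller space of $(S,\supp E_j)$. The dimension of its total space is
\[
3g-3+s_j+\sum_{i\in I}(g+\deg E_i)
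=3g-3+s_j-\sum_{i\leq j}w_i+2g\,|I|<2g\,|I|.
\]
Hence its image in $H^{I}$ has measure zero, and almost every tuple in $H^k$
has no realization.
\qed

\subsection{Two differentials with different poles}
For Theorem \ref{t3} we need one pole type that is not nested. In this case
we can only rescale the characters, so both of them will be contracted to
the same class. A good point with two equal periods is provided by a
hyperelliptic curve.

\begin{lemma}\label{le:hyper}
Let $\bE=(p_\alpha,p_\beta)$ with $\alpha\neq\beta$. Every pair of non-zero
characters is the image of a good point of $\X(\bE)$.
\end{lemma}
\proof
Choose $y$ such that $C_y$ is hyperelliptic and its involution $\jmath$
exchanges $p_\alpha$ and $p_\beta$. The canonical system has no base points,
so $\dim W_y(p_\alpha)=\dim W_y(p_\beta)=g-1$. By Lemma \ref{le:classes},
c), there is $\omega_1\in\Omega^0_y(p_\alpha)$ with a double pole and with a
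real class $v$. We have $v\neq 0$, because $C_y$ has no function of degree
1. The involution acts on $H$ by $-1$, so the differential
$\omega_2:=-\jmath^*\omega_1\in\Omega^0_y(p_\beta)$ has the same class $v$.

The function $\omega_1/\omega_2$ has a pole at $p_\alpha$ and a zero at
$p_\beta$, so it is not invariant under $\jmath$. The ratio of two
holomorphic differentials is invariant. Hence the map \eqref{petri} is
injective, and $(y,\omega_1,\omega_2)$ is good by Lemmas \ref{le:var}, b)
and \ref{le:subm}. The set $\mathcal{U}\subset\hH^2$ of the periods of the
good points is open. It is invariant under $\Gamma$ and under rescaling each
of the two characters. After perturbing and rescaling $v$ we get
$(v,v)\in\mathcal{U}$ with $0\neq v\in H_\ZZ$.

Choose a cycle $a$ for $v$ as in \eqref{cycles}. Let us apply Lemma
\ref{le:position} with $k=1$ to each of the given characters $\chi_1$ and
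$\chi_2$. The two Zariski open sets intersect, so after acting by $\Gamma$
we may assume that $\chi_i(a)\neq 0$ for $i=1,2$. The transvections
$\tau_N(u)=u+Nu(a)v$ lie in $\Gamma$, and $\tau_N\chi_i/(N\chi_i(a))$ tends
to $v$ for both values of $i$. Therefore $(\chi_1,\chi_2)\in\mathcal{U}$.
\qed

\medskip
\emph{Proof of Theorem \ref{t3}.}
If $E_i=0$, then by Lemma \ref{le:classes}, b), a pair with
$0\neq\chi_i\in H_\RR$ has no realization. If $E_1=E_2=p_\alpha$, then (A1)
fails, and we saw in Section \ref{sec:contr} that a linearly independent
isotropic pair in $H_\RR$ has no realization.

Suppose that we are not in one of these cases. If there are distinct
punctures $p_\alpha\in\supp E_1$ and $p_\beta\in\supp E_2$, then the
statement follows from Lemmas \ref{le:hyper} and \ref{le:raise}. Otherwise
both divisors are positive multiples of the same puncture $p_\alpha$, and
after renumbering we have $E_2\geq 2p_\alpha$. The pole type
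$(p_\alpha,2p_\alpha)$ is admissible, so Theorem \ref{t2} applies.
\qed

\end{document}
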